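# ℂ-boundaries that force the curve to be non-ribbon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A link cut out of a plane algebraic curve $A$ by the boundary of a smooth 4-ball $B\subset\mathbb C^2$ is called a ℂ-boundary. Orevkov gave a general construction of such links and asked whether it produces all of them. We show that it does not. For every $n$ we construct a ℂ-boundary for which $A\cap B$ has at least $n$ local maxima in every realization, whereas in Orevkov's construction $A\cap B$ is always a ribbon surface.

## 1. Introduction

Let $A\subset\mathbb C^2$ be an algebraic curve and $B\subset\mathbb C^2$ a smooth 4-ball whose boundary is transverse to $A$. Following Boileau and Rudolph [2], we call the oriented link $(\partial B,A\cap\partial B)$ a *ℂ-boundary*. It is *strong* if $A$ and $B$ can be chosen with $A\setminus B$ connected [8].

Strictly pseudoconvex balls give exactly the quasipositive links [1], [12]. Kruzhilin and Orevkov [8] found that other balls give more. Orevkov [11, §2] then proposed a general construction, in which bands are attached to a quasipositive braid. He used it to classify the ℂ-boundaries with six crossings, and asked whether every ℂ-boundary arises in this way [11, Question 4.2].

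This construction retains one consequence of the maximum principle: the surface $A\cap B$ is ribbon. We prove that for general ℂ-boundaries this property cannot be achieved by any choice of the curve and the ball.

Surfaces in $B^4$ are assumed smooth, oriented, properly embedded and without closed components. A *local maximum* of a surface is an interior local maximum of the radial function, which we assume to be Morse on it. A surface is *ribbon* if it has no local maxima. We write $\chi_s(L)$ for the largest Euler characteristic of a surface bounded by $L$.

**Theorem 1.1.** *For every $n\ge1$ there is a strong ℂ-boundary $L_n$ with the following properties.*

(a) *Every surface $F\subset B^4$ bounded by $L_n$ has at least $n-6(\chi_s(L_n)-\chi(F))$ local maxima.*

(b) *Let $(\partial B,A\cap\partial B)$ be any realization of $L_n$, strong or not, with $A$ non-singular in $B$. Then $\chi(A\cap B)=\chi_s(L_n)$. Hence $A\cap B$ has at least $n$ local maxima, however $B$ is identified with the standard ball.*

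**Corollary 1.2.** *The links $L_n$ cannot be obtained by the construction of* [11, §2].

The proof is based on the equations
$$a=bxb^{-1},\qquad h=a,\qquad b=yh \tag{1}$$
in the unknowns $a,b,h$. For $x=y=1$ they can be solved one after another. This allows us to build them into an algebraic curve by surgeries which change neither the curve nor the ambient space (§2 and §3). On the other hand, (1) has no solution in the infinite dihedral group generated by reflections $x$ and $y$, and a ribbon surface would provide one (§4).

Several ingredients are classical. Cancelling 1-handles by surgery on circles goes back to Mazur [10]. The role in link concordance of equations solvable only in a larger group was explained by Levine [9]. The property of branched covers that separates ribbon surfaces from general ones is the one used by Casson and Gordon [4]. In §4.3 we apply the Thom conjecture in the manner of [8, §3].

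Our examples have many components, and we do not obtain a knot; see §5.

## 2. Surgeries on nodal surfaces

### 2.1. Notation and terminology

A *pair* $(X,N)$ is an oriented 4-manifold with a properly immersed oriented surface having only transverse double points. Arcs on $N$ are simple arcs on the source of the immersion. To *resolve* a positive double point is to replace $\{zw=0\}$ locally by $\{zw=\varepsilon\}$. The latter is the pushed-in Seifert annulus of the positive Hopf link; we call it the *Hopf annulus*.

A *kink* is the trace of a crossing change at a nugatory crossing. Adding a kink to a small disk of $N$ creates one double point of the chosen sign. Its two preimages are joined by an arc, the *loop* of the kink, whose image bounds an *accessory disk*. Two kinks of opposite signs cancel by a Whitney move. The Whitney disk consists of the two accessory disks and a push-off of a rectangle in $N$ joining the two loops (see [6, Ch. 1]).

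A *neck* is a 3-sphere in $X$ which meets $N$ transversally in an unknot. To *add a neck* at two non-singular points of $N$, delete standard ball pairs around them and glue the two new boundary components, respecting the orientations. Then $X$ becomes $X\#(S^1\times S^3)$ and $N$ acquires a tube. The inverse operation is *cutting* the neck.

Let $p$ be a positive double point, and let $a$ be an arc joining its two preimages and avoiding the other double points. Add a negative kink $q$ whose loop is a subarc of $a$. The rest of $a$ forms a circle $\gamma\subset N$ through $p$ and $q$. Choose a framed circle $\gamma'\subset X\setminus N$ and a thin annulus from $\gamma$ to $\gamma'$ which, after surgery on $\gamma'$, is completed by the surgery disk to a Whitney disk. Perform this surgery and the Whitney move. We call the whole operation a *surgery along $a$*. Once the kink is added, it takes place near $\gamma$; the loop of the kink is not involved.

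### 2.2. Cancelling necks

**Lemma 2.1.** *Suppose that $a$ crosses a neck $\Theta$ exactly once. For any position of the kink on $a$, a surgery along $a$ can be chosen, arbitrarily close to $\gamma$, whose result is diffeomorphic to the pair obtained by cutting $\Theta$ and resolving $p$. The diffeomorphism is the identity outside a regular neighborhood of $\Theta\cup a$.*

*Proof.* This neighborhood is a ball with two transverse disks, with a neck added between the disks. It suffices to treat this model, which we construct backwards.

Let $\sigma$ be the generator of the 2-string braid group. Define an immersed annulus $N_1\subset B^4$ by its sections with concentric spheres, going inwards:

1. Start with the closure of $\sigma^2$ and change the second crossing. This creates a positive double point $p$.
2. Perform the saddle which smooths the first crossing.
3. Cap off the resulting unknot.

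If the first two steps are exchanged, the crossing being changed is nugatory. So $N_1$ is the Hopf annulus with a positive kink. The accessory disk consists of two parts. One is the short segment joining the strands at the second crossing, swept inwards from $p$ to a level below the saddle. The other is a lobe of the one-crossing diagram in that level.

Between the first two steps the section is the closure of $\sigma\sigma^{-1}$, an unlink with one component above the other. Let $\Sigma$ be a 2-sphere in this level which separates the components and meets the short segment once. Then $\Sigma$ misses $N_1$ and meets the accessory disk in one point. Below this level, $N_1$ is a pair of parallel disks joined by a standard tube, and $\Sigma$ is a linking sphere of the tube. Hence surgery on $\Sigma$ turns $(B^4,N_1)$ into the model pair, and the loop of $p$ into an arc crossing the neck once.

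Add a small negative kink $q$ next to the loop of $p$, and let $D_0$ be the Whitney disk cancelling the two kinks. Its boundary is the circle $\gamma$ of an arc $a$ parallel to that loop. It meets $\Sigma$ once, and the Whitney move gives the Hopf annulus.

After surgery on $\Sigma$, the disk $D_0$ becomes an annulus from $\gamma$ to the core circle $\gamma'$ of the surgery. The inverse surgery on $\gamma'$ restores $B^4$ and $D_0$. We may slide $\gamma'$ along the annulus as close to $\gamma$ as we wish, and move the kink along $a$ by an isotopy. ∎

**Proposition 2.2.** *Let $\Theta_1,\dots,\Theta_l$ be disjoint necks. Let $a_1,\dots,a_l$ be disjoint arcs as above, for distinct positive double points $p_1,\dots,p_l$. Suppose that $a_j$ crosses $\Theta_j$ once and misses $\Theta_i$ for $i>j$. Then the surgeries along the $a_j$ can be chosen so that the result is diffeomorphic to the pair obtained by cutting all the necks and resolving all the $p_j$.*

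*Proof.* Apply Lemma 2.1 to $a_1$ and $\Theta_1$. The surgery is disjoint from the other arcs, and the diffeomorphism is the identity near the other necks. So the remaining arcs and necks satisfy the same hypothesis in the new pair. Proceed by induction, choosing each surgery disjoint from the previous ones. ∎

## 3. A construction of ℂ-boundaries

### 3.1. A nodal surface

Fix $m\ge3$ and put $l=5m+3$. Take disks $c_0,c_1,c_2,h_0,h_1$ and $k_j^+,k_j^-$ for $4\le j\le l$. We call them *sheets*. Join them by $l$ tubes:

- the first joins $c_0$ to $c_1$;
- the second joins $h_0$ to $h_1$;
- the third joins $c_0$ to $c_2$;
- for $j\ge4$, the $j$-th joins $k_j^+$ to $k_j^-$.

We obtain a pair of pants $C$, an annulus $H$, and annuli $K_j$.

Draw disjoint arcs with the following itineraries. A dash is a passage through a tube. An arrow is a passage through a *bridge*, that is, a new strip attached orientably to the boundaries of two sheets.

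| arc | itinerary |
|---|---|
| $a_1$ | $c_1 - c_0$ |
| $a_2$ | $c_1 - c_0\Rightarrow h_1 - h_0$ |
| $a_3$ | $c_2 - c_0\Rightarrow h_1 - h_0$ |
| $a_j$, $j\ge4$ | $u_j - v_j\Rightarrow k_j^- - k_j^+$ |

Here $(u_j,v_j)$ equals $(c_0,c_1)$ for $m$ values of $j$, equals $(c_0,c_2)$ for $m$ values, and equals $(h_0,h_1)$ for $3m$ values.

To make the arcs disjoint, draw them parallel in each tube and radial in each sheet other than $c_0$. In $c_0$, all of them except $a_2$ and $a_3$ end next to a tube. We make $a_2$ and $a_3$ adjacent in $h_1$. We also fix a path $\beta$ which starts on $a_1$ in $c_0$, passes through the third tube into $c_2$, and is otherwise disjoint from the arcs.

Let $S$ be the union of the sheets, without the tubes, and of the bridges. Fill the hole between the bridges of $a_2$ and $a_3$ with a disk, and add a collar. Every component of $S$ is then a disk.

For each $j$, join by an edge the components of $S$ containing the two ends of $a_j$. The resulting graph is a tree. Along this tree, form a boundary connected sum of balls, each containing two transverse disks. This gives a 4-ball $U$ with an immersion of $S$ whose double points $p_1,\dots,p_l$ are positive, the preimages of $p_j$ being the ends of $a_j$.

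Add necks $\Theta_j$ in place of the tubes. The hypothesis of Proposition 2.2 holds, so we fix surgeries as in that proposition. For $j\ge2$ we take as the loop of the kink $q_j$ the part of $a_j$ which runs over the bridge, slightly extended into the two sheets. The kink $q_1$ is placed in $c_0$.

Finally, drag $q_1$ along $\beta$ into $c_2$, together with the data of the first surgery. This is an isotopy supported near $\beta$, so it does not change the result of the surgeries.

Let $N\subset U$ be the image of $S$ with these kinks added, but without necks. All its double points lie in the sheets. The positive ones are
$$p_1\in c_0\cap c_1,\quad p_2\in c_1\cap h_0,\quad p_3\in c_2\cap h_0,\quad p_j\in u_j\cap k_j^+ \ \ (j\ge4).$$
The negative ones are the self-intersection $q_1$ of $c_2$ and
$$q_2,q_3\in c_0\cap h_1,\qquad q_j\in v_j\cap k_j^-\ \ (j\ge4).$$

### 3.2. The ball

Let $\Gamma$ be the graph whose vertices are the sheets and whose edges are the double points. The edges other than $q_1$ and $q_3$ form a maximal tree. Let $V$ be a regular neighborhood of the sheets in $U$, chosen so that $V\cap N$ is their union. It is a thickening of $\Gamma$, with two 1-handles corresponding to $q_1$ and $q_3$. We arrange that all the necks and surgeries take place over $V$.

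Graphs in a 4-ball are unknotted, so these 1-handles are cancelled by two 2-handles embedded in $U$. Make their cores transverse to $N$, with boundaries off $N$. After finger moves, each core meets $N$. The union of $V$ and the thin 2-handles is a ball. It meets $N$ in the sheets and in several cocore disks, at least one in each 2-handle.

Join each of these cocore disks to $\partial N$ by an arc in $N$. The arcs can be taken disjoint from each other and, apart from their initial points, from the ball. Add their neighborhoods to the ball.

Let $Q\subset B^4$ be the pushed-in unknotted annulus with Seifert form $(-2)$. Its boundary components have linking number $2$. At the end of each arc, take a boundary connected sum with $(B^4,Q)$, and include the new summand in our ball. Then add a collar to the ambient pair.

Denote the new ambient pair by $(U^+,N^+)$ and the ball by $B_0$. It meets $N^+$ in the sheets and in disjoint embedded annuli, one for each cocore disk. We call these the *base annuli*. Let $E_x$ be a base annulus coming from the 2-handle of $q_1$, and $E_y$ one coming from the 2-handle of $q_3$. Put
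$$L(m)=(\partial B_0,\ N^+\cap\partial B_0).$$

We denote the boundary of a sheet by the same letter as the sheet. The components $c_i,h_i$ are called *principal*, and all the others *secondary*. The $k_j^\pm$ are called positive and negative *leaves*.

**Proposition 3.1.** *The link $L(m)$ is a strong ℂ-boundary. It bounds a surface $F(m)\subset B^4$ whose components are copies of $C$, $H$, the $K_j$ and the base annuli, with the same boundaries. The only non-zero linking numbers in $L(m)$ are*
$$\operatorname{lk}(c_0,c_1)=\operatorname{lk}(c_1,h_0)=\operatorname{lk}(c_2,h_0)=1,\qquad \operatorname{lk}(c_0,h_1)=-2,$$
$$\operatorname{lk}(k_j^+,u_j)=1,\qquad \operatorname{lk}(k_j^-,v_j)=-1,$$
*and the linking number $2$ between the two boundary components of each base annulus.*

*Proof.* The linking numbers are read off from the double points in $B_0$.

Add the necks and perform the surgeries. Let $B$ be what becomes of $B_0$. Its boundary link is unchanged. All the double points disappear, so the surface in $B$ is embedded and has the components listed.

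We check that $B$ is a ball. After the necks are added, $B_0$ becomes $B^4\#\,l(S^1\times S^3)$. Its fundamental group is free on generators $z_j$ dual to the necks. The $j$-th surgery circle is conjugate to $z_j^{\pm1}$ times a word in $z_1,\dots,z_{j-1}$; for $j=1$ the two passages through $\Theta_3$ cancel. Homotopic circles in a 4-manifold are isotopic. Hence, whatever the framings, the surgeries remove the summands $S^1\times S^3$ one at a time.

By Proposition 2.2, the ambient pair becomes a ball containing a boundary connected sum of Hopf annuli and copies of $Q$. This is a pushed-in quasipositive Seifert surface (see [13]). By Rudolph's theorem [12], the pair is diffeomorphic to a bidisk together with its intersection with a non-singular algebraic curve $A$. The image of $B$ realizes $L(m)$ as a ℂ-boundary.

By construction, each component of $N^+\setminus B_0$ reaches $\partial N^+$. By the maximum principle, each component of $A\setminus B$ is therefore unbounded. Add to $A$ a generic line close to the line at infinity and smooth the intersections. Then $A\setminus B$ becomes connected. ∎

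Define $L_n$ as the split sum of the links $L(m_i)$, where $m_i=24n\cdot6^i$ and $i=1,\dots,n$. It is a strong ℂ-boundary, since these are closed under split sums [8, Prop. 3.6]. Let $F_n$ be the split union of the surfaces $F(m_i)$.

## 4. Restrictions on the surfaces

### 4.1. The dihedral obstruction

**Proposition 4.1.** *Let $C',H',E'_x,E'_y\subset B^4$ be disjoint connected planar surfaces with the same boundaries as $C,H,E_x,E_y$. Then $E'=E'_x\cup E'_y$ has a local maximum.*

*Proof.* Suppose that $E'$ is ribbon. Let $D$ be the group of isometries of $\mathbb R$ generated by the reflection $x$ in $0$ and the reflection $y$ in $1$. It consists of the reflections in the integers and of the powers of the translation $t=yx$.

*Step 1. A cover of $B_0$.* The pair $(B_0,E_x\cup E_y)$ is a boundary connected sum of two trivial disks with two copies of $Q$. Its double branched cover is therefore
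$$W_0=(S^1\times B^3)\,\natural\,P\,\natural\,P,$$
where $P$ is the disk bundle over $S^2$ with Euler number $-4$. For $Y=\partial W_0$ we have $H_1(Y)=\mathbb Z\oplus(\mathbb Z/4)^2$.

The universal cover of $W_0$ is a regular branched cover of $B_0$ with group $D$. Over $V$, it is defined by sending the cycles of $\Gamma$ through $q_1$ and $q_3$ to $x$ and $y$. So the lifts of a sheet $s$ can be labelled $s^g$, $g\in D$, in such a way that $g'\cdot s^g=s^{g'g}$ and the following holds:

- over $q_1$, the lift $c_2^g$ meets $c_2^{gx}$;
- over $q_3$, the lift $c_0^g$ meets $h_1^{gy}$;
- over any other double point, lifts with equal labels meet.

*Step 2. The double cover of $E'$.* Let $W'$ be the double cover of $B^4$ branched along $E'$, and put $Z=W_0\cup_Y(-W')$. This is a double cover of $S^4$ branched along an orientable surface, so its signature is zero. Hence $W'$ has signature $-2$.

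Since $E'$ is ribbon, $W'$ has no handles of index greater than $2$. Thus $H_3(W')=0$, the group $H_2(W')$ is free, and $H_1(Y)\to H_1(W')$ is onto. From $\chi(W')=2$ we get $b_2(W')=1+b_1(W')$. As $b_2(W')\ge2$ and $b_1(W')\le1$, it follows that $b_1(W')=1$, $b_2(W')=2$, and the intersection form is definite. In particular $H_1(W')=\mathbb Z\oplus T$, where $T$ is a quotient of $(\mathbb Z/4)^2$.

The covering involution $\iota$ acts on $H_1(W')$ by $-1$, because $1+\iota_*$ factors through $H_1(B^4)=0$. The orbifold group $\pi_1(W')\rtimes\mathbb Z/2$ therefore has abelianization $H_1(W';\mathbb Z/2)\oplus\mathbb Z/2$. This abelianization is also $H_1(B^4\setminus E';\mathbb Z/2)=(\mathbb Z/2)^2$. Hence $T=0$.

The exact sequence of $(W',Y)$ now identifies the cokernel of the intersection form with $(\mathbb Z/4)^2$. Since the rank is $2$, *the intersection form of $W'$ is definite and all its values are divisible by $4$.*

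Moreover, $H^1(W';\mathbb Z)\to H^1(Y;\mathbb Z)$ is an isomorphism. So the universal cover of $W_0$ extends to an infinite cyclic cover $\widetilde Z\to Z$. The involution reverses the class defining this cover. Hence the action of $D$ extends to $\widetilde Z$, with quotient $S^4$.

*Step 3. Two spheres.* Glue $C'$ and $H'$ to the corresponding sheets in $B_0$. We obtain two spheres in $S^4$, disjoint from the branch surface. The first is immersed, with double points $p_1$ and $q_1$ of opposite signs. The second is embedded. Both have normal Euler number $0$.

Choose lifts $\widetilde C,\widetilde H\subset\widetilde Z$ of these spheres containing $c_0^1$ and $h_1^1$ respectively. There are $a,b,h\in D$ such that
$$\widetilde C\supset c_0^1\cup c_1^a\cup c_2^b,\qquad \widetilde H\supset h_0^h\cup h_1^1 .$$
Let $\overline C,\overline H$ be their images in $Z$.

The lifted sheets lie in the summand $S^1\times B^3$ of $W_0$. Their boundaries are therefore null-homotopic in the corresponding part of $Y$. Since $H_2(S^1\times B^3)=0$, the classes of $\overline C$ and $\overline H$ come from $H_2(W')$.

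The sphere $\overline H$ is embedded, so its square is $0$. The point $q_1$ does not lift to a double point of $\overline C$, because $x$ is a reflection. The point $p_1$ does so exactly when $a$ is a power of $t$, and in that case $\overline C\cdot\overline C=2$. Step 2 excludes this. So $a$ is a reflection and $\overline C\cdot\overline C=0$. By definiteness, $\overline C$ and $\overline H$ are null-homologous in $Z$, and so are their images under $\iota$.

*Step 4. The equations.* The exact sequence
$$H_2(\widetilde Z)\xrightarrow{\ t-1\ }H_2(\widetilde Z)\longrightarrow H_2(Z)$$
shows that the class of every translate of $\widetilde C$ or $\widetilde H$ is divisible by $t-1$. So for any two such translates $R_1,R_2$, the Laurent polynomial
$$\sum_k (R_1\cdot t^kR_2)\,t^k$$
is divisible by $(t-1)^2$. Note that $t^i-t^j$ is divisible by $(t-1)^2$ only when $i=j$.

By Step 1, and because $a$ is a reflection, we have in $\mathbb Z[D]$
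$$\sum_{g\ \mathrm{reflection}}(\widetilde C\cdot g\widetilde C)\,g=2a-2bxb^{-1},\qquad
\sum_{g\in D}(\widetilde C\cdot g\widetilde H)\,g=ah^{-1}+bh^{-1}-1-y .$$
Apply the divisibility to each coset of $\langle t\rangle$. The first formula gives $a=bxb^{-1}$.

In the second formula, the coefficients in each coset must add up to zero. So each coset contains one positive and one negative term, and these must coincide. Thus $\{ah^{-1},bh^{-1}\}=\{1,y\}$. In both cases $b=ya$.

Let $a$ be the reflection in the integer $\alpha$. Then $b$ is the translation by $2-2\alpha$, and $bxb^{-1}$ is the reflection in $2-2\alpha$. Hence $3\alpha=2$, a contradiction. ∎

### 4.2. Proof of Theorem 1.1(a)

Let $F$ be a surface bounded by $L_n$, and let $g$ be the sum of the genera of its components. The boundaries of these components partition the components of $L_n$ into *parts*. Any two parts have total linking number zero.

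Call the $2n$ boundaries of the copies of $C$ and $H$ *colors*. Let $2\nu$ be the number of secondary components, so that $F_n$ has $2n+\nu$ components. If there are $\pi$ parts, then
$$\delta:=\tfrac12\big(\chi(F_n)-\chi(F)\big)=2n+\nu-\pi+g .$$
We show that $\delta\ge0$ and that $F$ has at least $n-12\delta$ local maxima. Both claims are obvious for $\delta\ge n$, so assume that $\delta<n$.

Consider a part without principal components. By Proposition 3.1, it has at least two elements. If it has exactly two, call it *small*. A small part is either the boundary of a base annulus, or a pair of leaves of opposite signs whose principal neighbors lie in one part.

Let $r$ be the number of secondary components which are not in small parts. Let $\mu\le5n$ be the number of parts containing principal components. Then
$$\pi\le\mu+\frac{2\nu-r}{2}+\frac r3,$$
and hence
$$\delta\ \ge\ (2n-\mu)+\frac r6+g. \tag{2}$$
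In particular $r<24n$.

Define the *weight* of a principal component as the number of positive leaves linked with it minus the number of negative ones. In the $i$-th summand, the weights of $c_0,c_1,c_2,h_0,h_1$ are $m_i$ times $2,-1,-1,3,-3$.

Leaves in small parts cancel in the total weight of any part. So this total weight is at most $r$ in absolute value. It is also divisible by $24n$, so it is zero. The total weight has the form $24n\sum s_i6^i$ with $|s_i|\le5$, and therefore every $s_i$ vanishes. By the list of weights, the principal components of each part form a union of colors.

Thus $\mu\le2n$, and all three terms in (2) are non-negative. This gives $\delta\ge0$. We conclude that $\chi_s(L_n)=\chi(F_n)$.

Call a summand of $L_n$ *intact* if each of its sublinks $\partial C,\partial H,\partial E_x,\partial E_y$ is the full boundary of a planar component of $F$. A summand can fail to be intact for the following reasons:

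- One of its colors shares a part with another color. This affects at most $2(2n-\mu)$ summands.
- The part containing one of its colors has a secondary component, or one of its base annuli does not give a small part. This affects at most $2r$ summands.
- One of the relevant components of $F$ has positive genus. This affects at most $g$ summands.

By (2), at least $n-12\delta$ summands are intact. Each of them yields a local maximum by Proposition 4.1. ∎

### 4.3. Proof of Theorem 1.1(b) and Corollary 1.2

We use the theorem of Kronheimer and Mrowka [7]: a closed connected smooth surface in $\mathbb{CP}^2$ of degree $d>0$ has Euler characteristic at most that of a non-singular algebraic curve of degree $d$.

Let $A$ and $B$ realize $L_n$, with $A$ non-singular in $B$. A small perturbation of the equation changes $A\cap B$ only by an isotopy. So we may assume that the projective closure $\widehat A$ is non-singular and transverse to the line at infinity.

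Replace $A\cap B$ by $F_n$, and call the resulting closed surface $\widehat A'$. Its components which meet the line at infinity have positive degree, and two surfaces of positive degree must intersect. Hence exactly one component meets this line, and it has the same degree as $A$.

Each other component is a union of components of $F_n$ and of bounded components of $A\setminus B$. The former have $\chi\le0$. So do the latter. Indeed, the boundary of a disk among them would be a component of $L_n$ having zero total linking number with the others, and by Proposition 3.1 there is no such component.

The Kronheimer–Mrowka theorem therefore gives $\chi(\widehat A')\le\chi(\widehat A)$. Equivalently, $\chi(A\cap B)\ge\chi(F_n)=\chi_s(L_n)$. Equality follows from the definition of $\chi_s$, and the statement about local maxima follows from (a). ∎

*Proof of Corollary 1.2.* In the proof of [11, Prop. 2.1], one starts from a bidisk which meets the curve in a quasipositive braided surface. This surface is ribbon. Each 4-cube attached to the bidisk then adds a single band to the surface. So the final ball meets the curve in a ribbon surface. The variant [11, Cor. 2.2] is reduced there to the same proposition. By Theorem 1.1(b), the boundary of this surface cannot be $L_n$. ∎

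## 5. Concluding remarks

### 5.1. Ribbon surfaces of smaller Euler characteristic

By Theorem 1.1(a), every ribbon surface bounded by $L_n$ has Euler characteristic at most $\chi_s(L_n)-n/6$. Thus a piece of an algebraic curve in a ball can be arbitrarily more economical than any ribbon surface with the same boundary.

### 5.2. Some open questions

The proof uses different components of the link in an essential way. Some of them carry the dihedral cover, and the others record the equations (1).

**Question 5.1.** Is there a ℂ-boundary knot whose ribbon genus exceeds its slice genus?

The comparison of these two genera for arbitrary knots is listed as open in [5].

**Question 5.2.** Does the conclusion of Theorem 1.1(a) hold for some link for which the slice-Bennequin inequality is sharp?

Such a link would not be quasipositive. It would therefore answer the question, recalled in [3], of whether sharpness implies quasipositivity.
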